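\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{A Short Proof for Online Set Cover with Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online set cover for squares, a family of axis-parallel squares and $n$ candidate points are known in advance. Some of the points then arrive one at a time, and each must be covered on arrival. Khan, Lonkar, Rahul, Subramanian, and Wiese [SoCG'23] proved that a deterministic algorithm achieves the optimal competitive ratio $O(\log n)$ for squares of arbitrary sizes. Their proof rests on balanced box-decomposition trees and a case analysis of how a square meets a box with a hole.

We give an elementary proof of this theorem that takes about a page and uses no outside result. It treats the two coordinate axes separately and needs only a balanced binary tree on each. We also give short proofs of the other upper bounds in their paper, for online hitting set with squares and for dynamic set cover and hitting set with hyperrectangles. In the dynamic case the bounds improve.
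\end{abstract}

\section{Introduction}

An instance of geometric set cover consists of a set of points and a family $\cS$ of $m$ closed geometric objects. The task is to cover the points with as few objects as possible. In the online version, the algorithm knows $\cS$ and a set $\tilde P$ of $n$ candidate points. In each round a point of $\tilde P$ arrives and has to be covered at once, and a selected object can never be discarded. The algorithm is \emph{$\alpha$-competitive} if it selects at most $\alpha|\OPT|$ objects, where $\OPT$ is a smallest cover of the points that arrived. In the dynamic version, points may also leave, and the solution may be changed but must be updated quickly. In hitting set the roles are exchanged: the points are fixed, the objects arrive, and each object must contain a selected point. We assume throughout that a feasible solution exists.

For arbitrary set systems, Alon et al.~\cite{AAABN} gave an $O(\log n\log m)$-competitive online algorithm. Khan et al.~\cite{KLRSW} showed that one logarithm suffices for axis-parallel squares of arbitrary sizes, and that this is tight. They start from an offline quad-tree algorithm and make it online through a monotonicity lemma. A quad-tree can be very deep, so to reach $O(\log n)$ they replace it by the balanced box-decomposition (BBD) tree of Arya et al.~\cite{AMNSW}. A cell of that tree is a box of bounded aspect ratio, possibly with a ``sticky'' inner box removed. They split each cell into up to nine regions. They then deal separately with squares that cover an edge, squares that cross the cell, and squares with one or two corners in the hole.

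\subsection{Our results}

Our main contribution is a simpler proof of this theorem \cite[Theorem~1]{KLRSW}. It is contained in Section~\ref{sec:cover}. The later sections reprove the other upper bounds of Khan et al.\ and are not needed for it.

\paragraph*{Online set cover for squares}
We use no decomposition of the plane into fat cells. Repeatedly halving the sorted $x$-coordinates gives a tree of vertical slabs, and the $y$-coordinates give a tree of horizontal slabs. An uncovered point chooses, in each tree, the largest slab around it that is spanned by a square containing the point. Inside that slab the spanning squares behave like intervals, and we select the two extreme ones. The competitive ratio is at most $96\lceil\log_2 n\rceil+8$.

Several ingredients are known. The trees are those of segment trees and range trees~\cite{BCKO}. Selecting two extreme intervals is the $2$-competitive rule for intervals in~\cite{KLRSW}, and the quad-tree algorithm there also gives priority to large cells. Bounding the number of costly rounds per member of $\OPT$ is the usual form of analysis in this area~\cite{ES,KLRSW,DST1}. The new step is to combine the two directions by charging a point to the \emph{wider} of its two slabs (Lemmas~\ref{lem:wider} and~\ref{lem:few}). This step replaces both the BBD-tree and the case analysis of its cells.

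\paragraph*{Online hitting set for squares}
Section~\ref{sec:hit} reproves the ratio $O(\log N)$ for integral coordinates in $[0,N)^2$. We keep the quad-tree and the extreme points of its cells from~\cite{KLRSW}. We change the selection rule so that the analysis involves only children of cells that contain an optimal point.

\paragraph*{Dynamic set cover and hitting set for hyperrectangles}
Sections~\ref{sec:dyncover} and~\ref{sec:dynhit} follow the plan of~\cite{KLRSW}: reduce to a set cover instance of low frequency, and run the algorithm of Bhattacharya et al.~\cite{BHNW} on it. Khan et al.\ carry out the reduction by lifting to $\R^{2d}$ and building an extended quad-tree. We observe that the textbook decomposition into canonical boxes suffices and gives better bounds; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Approximation ratio & Worst-case update time\\
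\hline\hline
Unweighted~\cite{KLRSW} & $O(\log^{4d-1}m)$ & $O(\log^{2d+2}m)$\\ \hline
Weighted~\cite{KLRSW} & $O(\log^{4d-1}m\cdot\log W)$ & $O(\log^{2d}m\cdot\log^3(Wm))$\\ \hline
Theorem~\ref{thm:dyncover} & $O(\log^{2d}m)$ & $O(\log^{d}m\cdot\log^2(Wm))$\\ \hline
\end{tabular}
\caption{Dynamic set cover for $m$ hyperrectangles in $\R^d$ with weights in $[1,W]$. For hitting set on $n$ points, replace $m$ by $n$.}
\label{tab}
\end{table}

\subsection{Other related work}

Even and Smorodinsky~\cite{ES} gave $O(\log n)$-competitive algorithms for hitting intervals, halfplanes, and unit disks. De, Singh, and T\'oth used dyadic intervals on one axis to hit bottomless rectangles~\cite{DST1}, which is the closest earlier use of slabs that we know of. The same authors improved the ratio for hitting squares from $O(\log N)$ to $O(\log n)$, again with BBD-trees~\cite{DST2}. We do not reprove that improvement. Zhou, Cao, and Zhang~\cite{ZCZ} recently obtained a logarithmic ratio for hitting set in all set systems whose Delaunay graphs are hereditarily sparse. Their algorithm samples orders using multiplicative weights. Its guarantee holds in expectation against an oblivious adversary, whereas the theorem considered here is deterministic. For dynamic models in which both points and objects change, see~\cite{ACSXX,CHSX}.

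\section{Set cover for squares}\label{sec:cover}

Let $\cS$ be a finite family of closed axis-parallel squares, and let $\tilde P\subseteq\R^2$ be the set of $n$ candidate points. Coordinates are arbitrary reals, and no general position is assumed. Put $h=\lceil\log_2 n\rceil$.

\paragraph*{Slabs}
Sort the distinct $x$-coordinates of $\tilde P$, and halve this list recursively, as evenly as possible, until single values remain. This gives a binary tree of depth at most $h$. We identify a node whose sublist runs from $a$ to $b$ with the \emph{vertical slab} $[a,b]\times\R$, of \emph{width} $b-a$. Slabs of equal depth are disjoint, and the leaves are lines. A square \emph{spans} this slab if its projection to the $x$-axis contains $[a,b]$.

The $y$-coordinates define a tree of \emph{horizontal slabs} $\R\times[a,b]$, of width $b-a$, in the same way. All statements below also hold with the two directions exchanged.

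\paragraph*{Online algorithm}
If the arriving point $p$ is already covered, do nothing. Otherwise call $p$ a \emph{miss} and do the following.
\begin{enumerate}
\item Let $V(p)$ be the vertical slab of smallest depth that contains $p$ and is spanned by some square of $\cS$ containing $p$. Among the squares that contain $p$ and span $V(p)$, select one with the highest top edge and one with the lowest bottom edge.
\item Define the horizontal slab $H(p)$ in the same way. Among the squares that contain $p$ and span $H(p)$, select one that reaches farthest left and one that reaches farthest right.
\end{enumerate}
Both slabs exist, because any square containing $p$ spans the two leaves through $p$. So the algorithm covers every arriving point, and it selects at most four squares per miss.

\paragraph*{Competitive ratio}
For a vertical slab $V$, let $M(V)$ be the set of misses $p$ with $V(p)=V$. Define $M(H)$ for a horizontal slab $H$ likewise.

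\begin{lemma}\label{lem:one}
A square $S\in\cS$ that spans a vertical slab $V$ contains at most one point of $M(V)$.
\end{lemma}
\begin{proof}
Let $p$ be the first point of $M(V)\cap S$ to arrive. The two squares selected for $p$ in Step~1 contain $p$ and span $V$. Since $S$ was eligible, one of them reaches at least as high as $S$ and the other at least as low. Together they cover $S\cap V$, so no later miss lies there.
\end{proof}

The next lemma is the only place where we use that the objects are squares.

\begin{lemma}\label{lem:wider}
If a vertical slab $V$ is at least as wide as a horizontal slab $H$, then $H$ contains at most two points of $M(V)$.
\end{lemma}
\begin{proof}
Suppose that $H$ contains three points $p,q,r\in M(V)$, with $p_y\le q_y\le r_y$. Some square of $\cS$ contains $q$ and spans $V$. By Lemma~\ref{lem:one} it contains neither $p$ nor $r$, so it lies strictly between the heights $p_y$ and $r_y$. Its side length $s$ therefore satisfies
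\[
\operatorname{width}(V)\le s<r_y-p_y\le\operatorname{width}(H),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Every square $S\in\cS$ contains at most $24h+2$ misses.
\end{lemma}
\begin{proof}
Call a slab \emph{partial} if $S$ meets it but does not span it. A partial slab is not a leaf, and it contains one of the two edges of $S$ parallel to it. Hence each tree has at most two partial slabs at each depth $0,\dots,h-1$, and there are at most $4h$ in total. Consider a miss $p\in S$.

\emph{Case 1: $S$ spans $V(p)$ or $H(p)$.} Charge $p$ to such a slab. By Lemma~\ref{lem:one}, no slab is charged twice in this way. The charged slab is a root or the child of a partial slab, since the algorithm chose it with smallest depth. So this case accounts for at most $2+2\cdot4h$ misses.

\emph{Case 2: $V(p)$ and $H(p)$ are both partial.} Charge $p$ to the wider of the two, breaking ties arbitrarily. By symmetry, suppose that this is $V=V(p)$. The slab $H(p)$ contains $p$ and the top or bottom edge of $S$. If it contains the top edge, then it contains every point of $S$ that is at least as high as $p$. By Lemma~\ref{lem:wider}, at most two of these points belong to $M(V)$. Thus $p$ is one of the two highest points of $M(V)\cap S$, however ties are broken. If $H(p)$ contains the bottom edge, then $p$ is likewise one of the two lowest. So each partial slab is charged at most four times, and this case accounts for at most $4\cdot4h$ misses.
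\end{proof}

Every miss lies in a square of $\OPT$. Hence there are at most $(24h+2)|\OPT|$ misses, and each costs at most four squares. This proves the main theorem.

\begin{theorem}\label{thm:main}
Online set cover for axis-parallel squares of any sizes admits a deterministic algorithm with competitive ratio at most $96\lceil\log_2 n\rceil+8=O(\log n)$.
\end{theorem}

\subsection{Extensions}

\paragraph*{No candidate set}
If the arriving points are only known to be integral points of $[0,N)^2$, take the whole grid as $\tilde P$. This gives the ratio $O(\log N)$ of~\cite{KLRSW}. If nothing is known about them, let $X$ consist of the $x$-coordinates of the corners of the squares and one value between any two consecutive ones. Define $Y$ likewise. Each arriving point can be replaced by a point of $X\times Y$ that lies in exactly the same squares. Since $|X\times Y|\le16m^2$, the ratio is $O(\log m)$.

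\paragraph*{Non-crossing rectangles}
Say that rectangles $A$ and $B$ \emph{cross} if the $y$-range of $A$ lies in the interior of that of $B$, and the $x$-range of $B$ lies in the interior of that of $A$. Theorem~\ref{thm:main} holds for every family of axis-parallel rectangles with no crossing pair, whatever their aspect ratios.

Indeed, suppose that $|M(V)\cap H|\ge3$ and $|M(H)\cap V|\ge3$. The proof of Lemma~\ref{lem:wider} gives a rectangle that spans $V$ and lies in the interior of $H$, and another that spans $H$ and lies in the interior of $V$. These two cross. So in Case~2 we can charge $p$ to $V(p)$ if $|M(V(p))\cap H(p)|\le2$, and to $H(p)$ otherwise. Nothing else changes.

\subsection{Lower bound}

For completeness we recall why Theorem~\ref{thm:main} is tight. We use the staircase instance of~\cite{KLRSW} with the standard random halving argument, which also appears in~\cite{ZCZ}.

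\begin{theorem}
For every $k\ge0$ there is an instance with congruent squares and $n=2^{k+1}-1$ candidate points on which every online algorithm, even a randomized one, has competitive ratio at least $1+k/2$.
\end{theorem}
\begin{proof}
Let $m=2^k$ and $S_i=[i-m,i]\times[1-i,m+1-i]$ for $1\le i\le m$. For $1\le a\le b\le m$, the point $(a,m+1-b)$ lies in $S_i$ exactly when $a\le i\le b$. As candidates, take the points of the $2m-1$ intervals $\{a,\dots,b\}$ obtained by recursively halving $\{1,\dots,m\}$. Present the whole interval, and then, $k$ times, a uniformly random half of the previous interval. One square covers all these points.

By postponing selections, we may assume that the algorithm acts only when the current point is uncovered, and then selects a single square covering it. By induction, after each round exactly one selected square has its index in the current interval. The next interval avoids this index with probability $1/2$. So the expected cost is $1+k/2$, and some fixed sequence has at least this expected cost.
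\end{proof}

\section{Online hitting set for squares}\label{sec:hit}

Let $P$ be a given set of integral points in $[0,N)^2$, where we may assume $N=2^L$ with $L\ge1$. The arriving squares have integral corners in $[0,N)^2$. A \emph{cell} is a half-open square $[i2^k,(i+1)2^k)\times[j2^k,(j+1)2^k)\subseteq[0,N)^2$ with integers $i,j,k\ge0$. The cells form a quad-tree of depth $L$. For each cell $D$ that meets $P$, fix a leftmost, a rightmost, a lowest, and a highest point of $P\cap D$. Call them the \emph{extreme points} of $D$.

\paragraph*{Online algorithm}
Suppose that a square $S$ of side $s$ arrives and is not yet hit. Choose $k$ with $2^k\le s<2^{k+1}$, and note that $0\le k<L$. At most nine cells $C$ of side $2^k$ meet $P\cap S$. For each such $C$, find a largest cell $D\subseteq C$ that has an extreme point in $S$, and select one such point. The cell $D$ exists, since each point of $P$ is extreme in its unit cell.

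\paragraph*{Competitive ratio}
We use the following property of extreme points, versions of which appear in~\cite{KLRSW,DST2}.

\begin{lemma}\label{lem:corner}
If a cell of side at most $s$ meets $P\cap S$ and contains no corner of $S$, then one of its extreme points lies in $S$.
\end{lemma}
\begin{proof}
Write the cell as $I\times J$, and let $S=[a,a+s]\times[b,b+s]$. By symmetry, $I$ contains neither $a$ nor $a+s$, so $I\subseteq[a,a+s]$. The half-open interval $J$ contains at most one of $b$ and $b+s$. Within the cell, $S$ therefore agrees with the halfplane $y\ge b$ or with the halfplane $y\le b+s$. So $S$ contains the highest or the lowest extreme point.
\end{proof}

\begin{lemma}\label{lem:rounds}
Each $p\in P$ lies in at most $16L$ squares that are not hit on arrival.
\end{lemma}
\begin{proof}
Let $S$ be such a square, let $C$ be the cell of side $2^k$ containing $p$, and let $D$ be the cell chosen in $C$. We claim that the parent $D'$ of $D$ contains $p$. This is clear if $D=C$. Otherwise, let $E\subseteq C$ be the cell of the same size as $D'$ that contains $p$. Both $D'$ and $E$ meet $P\cap S$, and neither has an extreme point in $S$, by the choice of $D$. By Lemma~\ref{lem:corner}, each contains a corner of $S$. But $C$ contains at most one corner, so $D'=E$.

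The children of the cells containing $p$ have at most $16L$ extreme points in total. By the claim, one of them is selected for $S$. It lies in $S$, so it was not selected in an earlier round.
\end{proof}

Each arriving square contains a point of an optimal hitting set, and each round costs at most nine points. We obtain the following.

\begin{theorem}
Online hitting set for axis-parallel squares with integral coordinates in $[0,N)^2$ admits a deterministic algorithm with competitive ratio at most $144\lceil\log_2N\rceil$.
\end{theorem}

\section{Dynamic set cover for $d$-dimensional hyperrectangles}\label{sec:dyncover}

From now on $d$ is a constant, and a \emph{box} is an axis-parallel hyperrectangle in $\R^d$. The unweighted problems are the case $W=1$.

\begin{theorem}\label{thm:dyncover}
For $m$ given boxes with weights in $[1,W]$, an $O(\log^{2d}m)$-approximate set cover can be maintained under insertions and deletions of points, with worst-case update time $O(\log^dm\cdot\log^2(Wm))$. The auxiliary set system is built in $O(m\log^{d+1}m)$ time.
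\end{theorem}

As in~\cite{KLRSW}, we rely on the following result for general set systems.

\begin{theorem}[Bhattacharya et al.~\cite{BHNW}]\label{thm:bb}
Fix a family of sets with weights in $[1,W]$. Suppose that elements are inserted and deleted, that at most $t$ are present at a time, and that each comes with the list of the at most $f$ sets containing it. Then an $O(f)$-approximate minimum-weight set cover can be maintained deterministically with worst-case update time $O(f\log^2(Wt))$.
\end{theorem}

\paragraph*{Canonical boxes}
We recall a standard construction~\cite{BCKO}. Mark at most $u$ values on each axis. The marked values and the open gaps that they leave partition the axis into at most $2u+1$ \emph{atoms}. Build a balanced binary tree on the atoms in their natural order, and identify each node with the union of its atoms. A real number lies in $O(\log u)$ nodes. A closed interval with marked endpoints is the union of the maximal nodes that it contains, and there are at most two of these at each depth.

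A \emph{canonical box} is a product of $d$ nodes, one for each axis. Taking products gives two facts.
\begin{enumerate}
\item[(i)] Every point lies in $O(\log^du)$ canonical boxes.
\item[(ii)] Every closed box with marked coordinates is the union of $O(\log^du)$ canonical boxes, which we call its \emph{pieces}.
\end{enumerate}
Both lists can be generated in $O(\log^du)$ time by walking down the $d$ trees.

\begin{proof}[Proof of Theorem~\ref{thm:dyncover}]
Mark the coordinates of the input boxes, and store all their pieces in a balanced search tree. This takes $O(m\log^{d+1}m)$ time. The \emph{owner} of a piece is a lightest input box that has it as a piece, and the piece gets the weight of its owner.

Apply Theorem~\ref{thm:bb} with the pieces as sets and the current points as elements. Points in the same product of atoms are treated as one element with a counter, so $t\le(4m+1)^d$. By~(i), $f=O(\log^dm)$, and the pieces containing a point are found in $O(\log^{d+1}m)$ time. The update time follows.

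Our solution consists of the owners of the selected pieces. It is feasible, because a piece lies in its owner, and it weighs no more than the selected pieces. By~(ii), the pieces of an optimal cover form an auxiliary solution that is heavier by a factor of at most $O(\log^dm)$. So the approximation ratio is $O(f\log^dm)=O(\log^{2d}m)$.
\end{proof}

\section{Dynamic hitting set for $d$-dimensional hyperrectangles}\label{sec:dynhit}

For hitting set, facts (i) and (ii) exchange roles.

\begin{theorem}
For $n$ given points with weights in $[1,W]$, an $O(\log^{2d}n)$-approximate hitting set can be maintained under insertions and deletions of boxes, with worst-case update time $O(\log^dn\cdot\log^2(Wn))$. The auxiliary set system is built in $O(n\log^{d+1}n)$ time.
\end{theorem}
\begin{proof}
Mark the coordinates of the points. The auxiliary sets are the canonical boxes that contain an input point. By~(i), they can be stored in a balanced search tree in $O(n\log^{d+1}n)$ time. The owner of such a box is a lightest input point in it, and the box gets the weight of its owner.

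Shrink each arriving box to the largest box with marked coordinates inside it. This does not change which input points it contains. Treat equal shrunken boxes as one element with a counter, so $t\le n^{2d}$. Declare an element to belong to those of its pieces that contain an input point. By~(ii), $f=O(\log^dn)$, and these pieces are found in $O(\log^{d+1}n)$ time. Theorem~\ref{thm:bb} now gives the update time.

Every current box has a selected piece and contains the owner of that piece. So the owners form a hitting set, which weighs no more than the selected pieces. Conversely, replace each point $p$ of an optimal hitting set by all canonical boxes containing $p$. None of them is heavier than $p$, and they include a piece of every box hit by $p$. By~(i), this auxiliary solution is heavier by a factor of at most $O(\log^dn)$. So the approximation ratio is $O(f\log^dn)=O(\log^{2d}n)$.
\end{proof}

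\section{Future work}

The argument of Section~\ref{sec:cover} suggests two questions.
\begin{enumerate}
\item Can slabs also replace the BBD-tree in the $O(\log n)$-competitive hitting set algorithm of~\cite{DST2}?
\item Is there an analogue of Lemma~\ref{lem:wider} for weighted squares or for cubes in $\R^3$? Both settings appear among the open problems of~\cite{KLRSW}.
\end{enumerate}

\end{document}
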